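\documentclass[10pt,a4paper]{article}
\title{A short proof of the definability criterion\\ for connected Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Rexp}{\mathbb{R}_{\exp}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\wG}{\widetilde{G}}
\newcommand{\wR}{\widetilde{R}}
\newcommand{\wS}{\widetilde{S}}
\newcommand{\Gdef}{G_{\mathrm{def}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
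\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\maketitle

\begin{abstract}
Onshuus and Post showed that a connected Lie group is Lie isomorphic to a group definable in an $o$-minimal expansion of the real field if its solvable radical is triangular by compact and its Levi subgroups have finite center. If the group is linear, the definable copy can be taken to be a matrix group.

We give a short proof of both results. In the linear case the commutator subgroup is already semialgebraic, so only finitely many one-parameter subgroups need correcting, and one explicit twist of the given representation corrects them all. The general case follows from the same twist and a cell decomposition. It yields a group definable in $\Rexp$, and only requires the quotient by the radical to have finite center.
\end{abstract}

\section{Introduction}

Let us first fix the terminology. The real exponential field $\Rexp$ is $o$-minimal by \cite{Wilkie}. Unless another structure is named, \emph{definable} means definable with parameters in $\Rexp$. Homomorphisms of Lie groups are continuous and representations are finite-dimensional. A Lie group is \emph{linear} if it has a faithful representation. We view $GL_n(\CC)$ as an algebraic subgroup of $GL_{2n}(\RR)$. The commutator subgroup of $G$ is written $G'$ and its center $Z(G)$. Lie algebras are denoted by the corresponding gothic letters.

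A connected solvable Lie group $T$ is \emph{supersolvable} if $\ad X$ has only real eigenvalues for every $X\in\ft$ (equivalently, if this holds for every $\Ad(t)$, $t\in T$). A connected solvable Lie group $R$ is \emph{triangular by compact} if it has a closed, normal, connected, torsion-free, supersolvable subgroup $T$ with $R/T$ compact.

\medskip

By a theorem of Pillay \cite{Pillay}, groups definable in $o$-minimal expansions of the real field are Lie groups. Conversano, Onshuus and Starchenko determined the solvable Lie groups that arise in this way.

\begin{fact}[\cite{COS}, Theorem 5.4]\label{cos}
A connected solvable Lie group is Lie isomorphic to a group definable in an $o$-minimal expansion of the real field if and only if it is triangular by compact.
\end{fact}

Onshuus and Post \cite{OP} went beyond the solvable case. We reprove their results, without using Fact~\ref{cos}. Section~\ref{seclinear} treats linear groups, which are the subject of \cite[Theorem 2]{OP}.

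\begin{restatable}{theorem}{thmlinear}\label{linear}
A connected linear Lie group with triangular by compact solvable radical is Lie isomorphic to a subgroup of some $GL_d(\RR)$ definable in $\Rexp$.
\end{restatable}

In Section~\ref{secradical} the same construction shows that a connected Lie group with triangular by compact radical is locally isomorphic to a linear group with the same radical. This gives \cite[Theorem 1]{OP}.

\begin{restatable}{theorem}{thmsolvable}\label{solvable}
A connected solvable Lie group which is triangular by compact is Lie isomorphic to a subgroup of some $GL_d(\RR)$ definable in $\Rexp$.
\end{restatable}

In Section~\ref{secgeneral} we pass from that linear group back to the original one, and obtain a statement containing \cite[Theorem 3]{OP}.

\begin{restatable}{theorem}{thmgeneral}\label{general}
Let $G$ be a connected Lie group with triangular by compact solvable radical $R$. Assume that a Levi subgroup of $G$ has finite center or, more generally, that $G/R$ has finite center. Then $G$ is Lie isomorphic to a group definable in $\Rexp$.
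\end{restatable}

The more general form is equivalent to the connected case of the later theorem of Conversano, Onshuus and Post \cite[Theorem 3.3]{COP}; see Section~\ref{secremarks}. Thus the statements are known, and our contribution is the proof.

\medskip

The route in \cite{OP} starts from the triangular representations of \cite{COS}, splits the radical as a semidirect product, and extends representations by means of representative functions. For linear groups it then makes a Levi subgroup commute with a maximal torus of the radical. For non-linear groups it builds finite covers from the $o$-minimal universal cover, and studies the action of a Levi subgroup on the maximal compact subgroups of the radical. The proof in \cite{COP} takes \cite[Theorem 3]{OP} as an input and adds a theorem on central extensions from \cite{HPP}. We replace all of these steps by formula \eqref{twist} below, used twice, and one connectedness argument. Beyond basic Lie theory and $o$-minimality we quote three textbook results: Chevalley's theorem on derived algebras, Ado's theorem, and the theorem on maximal compact subgroups. The first two are already used in \cite[Lemma 3.1]{COS}.

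Several ideas have precedents. Lemma~\ref{imaginary} is a one-matrix version of an argument of Vinberg, recorded in \cite[Lemma 3.1]{COS}, which splits a central compact torus off an algebraic hull. Our definable matrix group is a semialgebraic group times finitely many abelian ones, the shape that \cite[Theorem 4.1]{PPS} leads one to expect. Improving a faithful representation by adding characters is a classical device (compare \cite{Goto}). Proposition~\ref{radical} is a case of Malcev's linearity criterion \cite[Chap.~XVIII]{Hochschild}, which we prove directly. An auxiliary group with the same radical appears in \cite[Claim 3.4]{COP}. Finally, the idea that the cocycle of a covering is definable with finite image is that of \cite[Theorem 8.5]{HPP}; see also \cite{EJP} for finite covers.

\section{Twisting a linear group into a definable one}\label{seclinear}

For $v\in\CC^m$ put $D(v)=\diag(e^{v_1},\dots,e^{v_m})$, and let $e_1,\dots,e_m$ be the standard basis of $\RR^m$. Let $\alpha:G\to GL_n(\CC)$ be a representation, $\chi=(\chi_1,\dots,\chi_m):G\to\RR^m$ a homomorphism, and $\kappa\in\CC$. If the matrices $A_1,\dots,A_m$ commute with each other and with $\alpha(G)$, then the block diagonal matrices
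\begin{equation}\label{twist}
\rho(g)=\Big(\alpha(g)\exp\big(-\textstyle\sum_j\chi_j(g)A_j\big)\Big)\oplus D\big(\kappa\chi(g)\big)
\end{equation}
form a representation of $G$. In this section the $A_j$ come from the following lemma.

\begin{lemma}\label{imaginary}
Let $\fg$ be a real Lie subalgebra of $\mathfrak{gl}_n(\CC)$, and let $X\in\fg$ be such that $\ad X:\fg\to\fg$ has only real eigenvalues. Then there is a matrix $A\in\CC[X]$ which commutes with $\fg$ and such that $X-A$ has only real eigenvalues.
\end{lemma}

\begin{proof}
Let $\CC^n=\bigoplus V_\lambda$ be the decomposition into generalized eigenspaces of $X$, and let $A$ act on $V_\lambda$ as the scalar $i\operatorname{Im}\lambda$. The projections onto the $V_\lambda$ are polynomials in $X$, so $A\in\CC[X]$. The eigenvalues of $X-A$ are the numbers $\operatorname{Re}\lambda$.

On the summand $\Hom(V_\mu,V_\lambda)$ of $\mathfrak{gl}_n(\CC)$, the only eigenvalue of $\ad X$ is $\lambda-\mu$, and $\ad A$ is the scalar $i\operatorname{Im}(\lambda-\mu)$. By hypothesis $\fg$ is annihilated by a polynomial in $\ad X$ whose roots are all real. So $\fg$ lies in the sum of the summands with $\lambda-\mu\in\RR$, where $\ad A$ vanishes.
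\end{proof}

We need two classical facts.

\begin{fact}[Chevalley; \cite{Borel}, Corollary 7.9]\label{chevalley}
The derived algebra of any Lie subalgebra of $\mathfrak{gl}_n(\RR)$ is algebraic. Thus, if $G$ is a connected Lie subgroup of $GL_n(\RR)$, closed or not, then $G'$ is the identity component of a real algebraic group. In particular $G'$ is closed and semialgebraic.
\end{fact}

\begin{fact}[Cartan--Malcev--Iwasawa; \cite{Hochschild}, Chap.~XV, Theorem 3.1]\label{compact}
A connected Lie group $G$ has a compact connected subgroup $K$ such that $G/K$ is diffeomorphic to a Euclidean space.
\end{fact}

\thmlinear*

\begin{proof}
Let $G\subseteq GL_n(\CC)$ be the group, with its own Lie topology. Let $R$ be its radical and $T\leq R$ as in the definition of triangular by compact. Take $K$ as in Fact~\ref{compact} and put $N=G'K$, a closed connected normal subgroup of $G$.

Since $K$ is compact and connected, $K=K'Z$ where $Z=Z(K)^0$ is a torus, so $N=G'Z$. Diagonalizing $Z$ shows that it is the image of a power of the unit circle under a map given by Laurent polynomials. Together with Fact~\ref{chevalley}, this shows that $N$ is semialgebraic.

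The group $G/N$ is abelian. It is also simply connected, because $G/K$ is simply connected and fibers over $G/N$ with connected fiber $N/K$. Hence $N$ is the kernel of a surjective homomorphism $\chi:G\to\RR^m$. As $G/R$ is semisimple, $\chi(R)=\RR^m$. The quotient of $\RR^m$ by the linear subspace $\chi(T)$ is therefore an image of the compact group $R/T$, so it is zero. We can thus choose $X_1,\dots,X_m\in\ft$ with $\chi(\exp tX_j)=te_j$, and then
\begin{equation}\label{product}
G=N\cdot\exp(\RR X_1)\cdots\exp(\RR X_m).
\end{equation}

The operator $\ad X_j$ maps $\fg$ into $\fr$ and $\fr$ into $\ft$, and its eigenvalues on $\ft$ are real. So its eigenvalues on $\fg$ are real, and Lemma~\ref{imaginary} provides a matrix $A_j$. This matrix commutes with $\fg$, hence with $G$ and with each $A_k\in\CC[X_k]$. Define $\rho$ by \eqref{twist}, with $\alpha(g)=g$ and $\kappa=1$.

If $\rho(g)=1$, the second block gives $\chi(g)=0$, and then the first gives $g=1$. So $\rho$ is faithful. The set $\rho(N)=\{g\oplus 1:g\in N\}$ is semialgebraic, and
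\[
\rho(\exp tX_j)=\exp\big(t(X_j-A_j)\big)\oplus D(te_j).
\]
Since $X_j-A_j$ has real eigenvalues, the entries of this matrix are linear combinations of functions $t^ke^{\lambda t}$ with $\lambda\in\RR$. So each $\rho(\exp\RR X_j)$ is definable, and by \eqref{product} so is $\rho(G)$. Definable subgroups of $GL_d(\RR)$ are closed \cite{Pillay}, so $\rho$ is a Lie isomorphism onto its image.
\end{proof}

\section{A linear group with the same radical}\label{secradical}

From now on $G$ is a connected Lie group whose radical $R$ is triangular by compact, with $T\leq R$ as in the definition. Let $p:\wG\to G$ be the universal cover. A Levi decomposition of $\fg$ gives $\wG=\wR\rtimes\wS$, where $\wR$ and $\wS$ are the universal covers of $R$ and of a Levi subgroup $S$. The group $\Gamma=\wR\cap\ker p\cong\pi_1(R)$ is central in $\wG$. We will take a representation of $\wG$ that is faithful on $\wR$ and twist it so that it kills $\Gamma$.

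\begin{fact}[Ado; \cite{Bourbaki}, Chap.~I, \S7.3 and \S5.3]\label{ado}
A finite-dimensional real Lie algebra $\fg$ with radical $\fr$ has a faithful representation in which the elements of $\fr\cap[\fg,\fg]$ act as nilpotent matrices.
\end{fact}

\begin{proposition}\label{radical}
There is a covering homomorphism $q:\wG\to H$ onto a linear Lie group such that $\wR\cap\ker q=\Gamma$. In particular, the radical $q(\wR)$ of $H$ is Lie isomorphic to $R$.
\end{proposition}

\begin{proof}
We first choose $\alpha$. Integrate the representation of Fact~\ref{ado} to a representation $\alpha_0$ of $\wG$, and the projection $\fg\to\fg/[\fg,\fg]\cong\RR^k$ to a homomorphism $\psi:\wG\to\RR^k$. Put $\alpha(g)=\alpha_0(g)\oplus D(\psi(g))$; this has discrete kernel. The group $\wR\cap\ker\psi$ is connected, because $\psi(\wR)$ is a vector space. Its Lie algebra $\fr\cap[\fg,\fg]$ is nilpotent, so each of its elements is $\exp X$ for some $X\in\fr\cap[\fg,\fg]$. A nonzero nilpotent matrix has nontrivial exponential, so $\alpha$ is injective on $\wR$.

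Next we choose $\chi$. The compact connected solvable group $R/T$ is a torus $\RR^m/\ZZ^m$, and the quotient map lifts to a homomorphism $\theta:\wR\to\RR^m$. Being connected and torsion-free, $T$ is contractible by Fact~\ref{compact}. So $\pi_1(R)\to\pi_1(R/T)$ is an isomorphism; that is, $\theta$ maps $\Gamma$ isomorphically onto $\ZZ^m$. Now $\wS$ acts by conjugation on the finite-dimensional vector space $V=\Hom(\wR,\RR^m)$. Since $\Gamma$ is central, this action preserves the subspace $V_0$ of homomorphisms vanishing on $\Gamma$, and it is trivial on $V/V_0$. By Weyl's complete reducibility theorem, $\theta+V_0$ contains an $\wS$-invariant element $\chi$. Setting $\chi(rs)=\chi(r)$ extends it to a homomorphism $\wG\to\RR^m$ that agrees with $\theta$ on $\Gamma$.

Let $\gamma_1,\dots,\gamma_m$ be the basis of $\Gamma$ with $\chi(\gamma_j)=e_j$. An invertible complex matrix is the exponential of a polynomial in itself (take a logarithm on each generalized eigenspace), so we can write $\alpha(\gamma_j)=\exp A_j$ with $A_j\in\CC[\alpha(\gamma_j)]$. As the $\gamma_j$ are central, the $A_j$ commute with $\alpha(\wG)$ and with each other. Define a representation $\rho$ of $\wG$ by \eqref{twist}, with $\kappa=2\pi i$. Then $\rho(\gamma_j)=1$ for all $j$, so $\Gamma\subseteq\ker\rho$.

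Let $g\in\ker\rho$. The second block gives $\chi(g)\in\ZZ^m$, and if $\chi(g)=0$ the first gives $\alpha(g)=1$. So $\ker\rho$ is discrete. If moreover $g\in\wR$, choose $\gamma\in\Gamma$ with $\chi(g\gamma)=0$. Then $\alpha(g\gamma)=1$, so $g=\gamma^{-1}\in\Gamma$. We can therefore take $H=\wG/\ker\rho$.
\end{proof}

\thmsolvable*

\begin{proof}
If $G=R$, then $G\cong H$ is linear, and Theorem~\ref{linear} applies.
\end{proof}

\section{Groups that need not be linear}\label{secgeneral}

Here is what we use about $o$-minimality.

\begin{fact}[\cite{vdD}, Chapters 3 and 6; \cite{Pillay}, Proposition 2.5]\label{omin}
The following hold in any $o$-minimal expansion of the real field.
\begin{itemize}
\item A definable set is a finite disjoint union of definable cells, each homeomorphic to a Euclidean space. It has finitely many connected components, and they are definable.
\item A definable equivalence relation has a definable set of representatives.
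\item A definable group carries a Lie group structure with finitely many components. On some nonempty open subset, its topology is the one induced by the ambient Euclidean space.
\end{itemize}
\end{fact}

Recall also that the center of a connected Lie group is the kernel of $\Ad$. So, under a covering homomorphism of connected Lie groups, the center is the full preimage of the center.

\thmgeneral*

\begin{proof}
A Levi subgroup covers $G/R$, so in either case $G/R$ has finite center. The kernel
\[
\Delta=\{s\in\wS: p(s)\in R\}
\]
of the covering $\wS\to G/R$ is then a subgroup of finite index in $Z(\wS)$. Write $Z(\wS)=\Delta F$ with $F$ a finite set.

Take $q:\wG\to H$ from Proposition~\ref{radical}. By Theorem~\ref{linear} we may assume that $H$ is a definable matrix group. Its radical is definable, being the identity component of the kernel of the adjoint action of $H$ on $\mathfrak h/\operatorname{rad}\mathfrak h$. We identify this radical with $R$, by matching $q(r)$ with $p(r)$ for $r\in\wR$. For $s\in\wS$, conjugation by $p(s)$ in $G$ and conjugation by $q(s)$ in $H$ then induce the same automorphism of $R$.

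The connected semisimple group $\Sigma=q(\wS)$ equals $\Sigma'$, so it is closed and semialgebraic by Fact~\ref{chevalley}. Decompose it into cells $C_1,\dots,C_k$. Over each cell the covering $\wS\to\Sigma$ has a continuous section $\sigma_i:C_i\to\wS$. Let $Y$ be a definable set consisting of one copy of $C_i$ for each pair $(i,f)$ with $f\in F$, the copies being placed at distinct values of an extra coordinate. Let $\sigma:Y\to\wS$ be $f\sigma_i$ on the copy indexed by $(i,f)$. Then $\sigma$ is continuous, $q\circ\sigma$ is definable, and $\wS=\Delta\,\sigma(Y)$. Hence the map
\[
\Phi:R\times Y\longrightarrow G,\qquad \Phi(r,y)=r\cdot p(\sigma(y))
\]
is continuous and surjective.

\begin{claim}
The set $M=\{(x_1,x_2,x_3)\in(R\times Y)^3:\Phi(x_1)\Phi(x_2)=\Phi(x_3)\}$ is definable.
\end{claim}

\begin{proof}
Write $x_i=(r_i,y_i)$, $s_i=\sigma(y_i)$ and $c=s_1s_2s_3^{-1}$. Thus $c:Y^3\to\wS$ is continuous and $q\circ c$ is definable. The equation defining $M$ can be rewritten as
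\begin{equation}\label{law}
r_1\cdot\big(q(s_1)\,r_2\,q(s_1)^{-1}\big)\cdot p(c)=r_3,
\end{equation}
where the middle factor is an element of $R$ computed in $H$. This equation forces $c\in\Delta\subseteq Z(\wS)$, so it can only hold over the set
\[
B=c^{-1}\big(Z(\wS)\big)=(q\circ c)^{-1}\big(Z(\Sigma)\big)\subseteq Y^3,
\]
which is definable. Since $Z(\wS)$ is discrete, $c$ is constant on each of the finitely many connected components of $B$. If the constant is not in $\Delta$, then \eqref{law} has no solution over that component. If it is in $\Delta$, then $p(c)$ is a fixed element of $R$, and \eqref{law} is a definable equation between matrices in $H$. So $M$ is a finite union of definable sets.
\end{proof}

Fix $x_0$ with $\Phi(x_0)=1$. The equivalence relation $\Phi(x)=\Phi(x')$ is defined by $(x,x_0,x')\in M$, so it has a definable set of representatives $\Gdef$. The set $M\cap\Gdef^3$ is the graph of a group law on $\Gdef$ for which $\Phi:\Gdef\to G$ is an isomorphism of abstract groups.

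Give $\Gdef$ the Lie structure of Fact~\ref{omin}. As $\Phi$ is continuous for the Euclidean topology, this isomorphism is continuous on a nonempty open subset of the Lie group $\Gdef$, and hence everywhere. A continuous bijective homomorphism between Lie groups with finitely many components is a Lie isomorphism.
\end{proof}

\subsection{Further remarks}\label{secremarks}

The converse implications are known, and we recall them to complete the criterion. Let $G$ be a connected group definable in some $o$-minimal expansion of the real field. Its radical $R$ is definable \cite[Lemma 4.5]{BJO}, hence triangular by compact by the ``only if'' part of Fact~\ref{cos}. The center of $G/R$ is definable and discrete, hence finite. So the two conditions on $R$ and $G/R$ in Theorem~\ref{general} characterize the connected Lie groups that have a copy definable in some $o$-minimal expansion of the real field. The copy can always be found in $\Rexp$ and, by Theorem~\ref{linear}, it can be taken to be a matrix group when $G$ is linear.

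\medskip

In \cite{COP} the second condition is that $Z(G)$ has finitely many components. This is clearly necessary, and it implies our condition directly. Indeed, let $S$ be a Levi subgroup. The group $\Ad_G(S)$ is semialgebraic by Fact~\ref{chevalley}, so its discrete center is finite, and $Z(S)\cap Z(G)$ has finite index in $Z(S)$. As $Z(G)^0\subseteq R$ has finite index in $Z(G)$, the image $Z(G/R)$ of $Z(S)$ is finite. The results of \cite{COP} on disconnected groups and on definability of automorphisms are not addressed here.

\medskip

The subgroup $T$ need not be normal in $G$. For instance, in $G=(\RR^2\rtimes SL_2(\RR))\times S^1$ one may take $T=\{(v,e^{iv_1}):v\in\RR^2\}\subseteq\RR^2\times S^1$. The proofs above use only that $T$ is normal in $R$, so no special choice of $T$ is required.

\end{document}
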